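\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\def\eps{\varepsilon}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\N{{\mathbb N}}

\title{A Short Proof of the Average Case Tractability\\
Criteria for Non-homogeneous Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear tensor product problems in the average case setting
with the normalized error criterion. Lifshits, Papageorgiou and
Wo\'zniakowski gave spectral conditions for four types of tractability
of such problems and applied them to Korobov kernels. We give a short,
self-contained proof of their general tensor product theorems and of
their Korobov theorem. The latter is obtained in the sharper form due to
Xu and Khartov.

The proof has two ingredients. First, the information complexity is the
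quantile function of the distribution formed by the normalized
eigenvalues. Integrating its powers over the error threshold bounds the
power sums of the eigenvalues in one step. Second, one scalar inequality
reduces quasi-polynomial tractability to the logarithmic growth of a sum
of univariate entropies, provided that the univariate power sums are
uniformly bounded.
\end{abstract}

\section{Introduction}\label{s1}

The difficulty of a $d$-variate problem is measured by its information
complexity $n(\eps,d)$, the number of linear functionals needed to reduce
the initial error by a factor $\eps$. Tractability theory classifies
problems by the growth of this number in $\eps^{-1}$ and $d$,
see~\cite{NW08}. In the average case setting, a non-trivial tensor product
of identical factors has complexity exponential in $d$. One is therefore led
to products whose factors vary.

Such products were analyzed by Lifshits, Papageorgiou and
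Wo\'zniakowski~\cite{LPW}. Their main results are Theorems 6--8, which
give tractability conditions in terms of the univariate eigenvalues,
and Theorem 9, which treats Korobov kernels with weights $g_k$ and
smoothness parameters $r_k$. (We follow the numbering of the arXiv
version.) For Korobov kernels the answer is as follows.
\begin{itemize}
\item Polynomial and strong polynomial tractability are both equivalent to
$$\liminf_{k\to\infty}\frac{\ln(1/g_k)}{\ln k}>1.$$
\item Quasi-polynomial tractability is equivalent to
$$\sum_{k=1}^d g_k\max\Big(1,\ln\frac1{g_k}\Big)=O(\max(1,\ln d)).$$
\item Weak tractability is equivalent to $g_k\to0$.
\end{itemize}
In \cite{LPW} the sufficiency in the second item needs the assumption
$\liminf_k r_k/\ln k>0$. Xu~\cite{Xu} removed this assumption.
Khartov~\cite{Kh16} then simplified the general criterion for
quasi-polynomial tractability and showed that the second item needs no
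monotonicity of the parameters. His proof is the simplest one of that item
known to us. It takes the criterion of \cite{LPW} as its starting point,
and \cite{LPW} in turn quotes the polynomial criterion
from~\cite{NW08}.

We prove all four theorems, including the sharper second item, directly
from the eigenvalue formula for $n(\eps,d)$. No tractability criterion
is quoted. The purpose is a simpler argument, not new criteria.

Section~\ref{s2} fixes the notation. Section~\ref{s3} contains a
two-sided bound from which the general polynomial and quasi-polynomial
criteria both follow. Section~\ref{s4} proves Theorems 6--8
of~\cite{LPW}, and Section~\ref{s5} proves Theorem~9. In
Section~\ref{s6} we compare the argument with the earlier ones.

\section{Problem Setting}\label{s2}

Let $S=\{S_d\}_{d\in\N}$, where $S_d$ is a continuous linear operator from
a separable Banach space with a zero-mean Gaussian measure $\mu_d$ into a
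Hilbert space. Let $\lam_{d,1}\ge\lam_{d,2}\ge\cdots\ge0$ be the
eigenvalues of the covariance operator of $\mu_dS_d^{-1}$. Their sum
$\Lam_d$ is finite, and we assume that it is positive. Put
$$
p_{d,j}=\lam_{d,j}/\Lam_d .
$$
The smallest mean square error of an algorithm that uses $n$ continuous
linear functionals is $\sum_{j>n}\lam_{d,j}$, see \cite{NW08,TWW}.
For the normalized error criterion we therefore have
\begin{equation}\label{n}
n(\eps,d)=\min\Big\{n\ge0:\ \sum_{j>n}p_{d,j}\le\eps^2\Big\},
\qquad \eps\in(0,1).
\end{equation}
In particular, $n(\eps,d)\ge1$. The problem $S$ is called
\begin{itemize}
\item \emph{polynomially tractable} if $n(\eps,d)\le Cd^{\,q}\eps^{-p}$,
\item \emph{strongly polynomially tractable} if
$n(\eps,d)\le C\eps^{-p}$, the infimum of such $p$ being the
\emph{exponent} $p^{\rm str}$,
\item \emph{quasi-polynomially tractable} if
$n(\eps,d)\le C\exp\big(t(1+\ln d)(1+\ln\eps^{-1})\big)$,
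\item \emph{weakly tractable} if $\ln n(\eps,d)/(d+\eps^{-1})\to0$ as
$d+\eps^{-1}\to\infty$.
\end{itemize}
The first three bounds are required for all $d\in\N$ and $\eps\in(0,1)$,
with constants $C,p,t>0$ and $q\ge0$.

We write $\ln_+x=\max(1,\ln x)$ and $L=\ln_+d$. Estimates in $O$-notation
are meant for all $d\in\N$, so they include finiteness. Sums of
non-negative terms may equal $+\infty$, and zero eigenvalues are omitted
from all sums. We set $\zeta(x)=\sum_{j\ge1}j^{-x}$, which is infinite
for $x\le1$.

\section{General Bounds}\label{s3}

Consider the power sums
$$
Z_d(\tau)=\sum_{j\ge1}p_{d,j}^{\,\tau}.
$$
The following lemma compares them with the complexity in both
directions. The left inequality is known, see \cite[Lemma~1]{LPW}, and we
prove it as in~\cite{CWZ}. The right one combines a quantile identity with
a variant of Ar{\i}kan's inequality on guessing~\cite{Ar}.

\begin{lemma}\label{main}
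For $d\in\N$, $\eps,\tau\in(0,1)$ and $a>(1-\tau)/\tau$ we have
\begin{equation}\label{two}
n(\eps,d)^{1-\tau}\,\eps^{2\tau}\ \le\ Z_d(\tau)\ \le\
\int_0^1 n(\sqrt u,d)^a\,{\rm d}u+\zeta\Big(\frac{a\tau}{1-\tau}\Big).
\end{equation}
\end{lemma}

{\bf Proof.} Write $p_j=p_{d,j}$ and $n=n(\eps,d)$. Since the $p_j$ are
non-increasing and $n$ is minimal,
$$
n\,p_n^{\tau}\le Z_d(\tau)
\qquad\mbox{and}\qquad
\eps^2<\sum_{j\ge n}p_j\le p_n^{1-\tau}Z_d(\tau).
$$
Raise these inequalities to the powers $1-\tau$ and $\tau$, multiply
them, and cancel $p_n^{\tau(1-\tau)}>0$. This gives the left inequality.

By \eqref{n}, we have $n(\sqrt u,d)=j$ exactly when
$\sum_{i>j}p_i\le u<\sum_{i\ge j}p_i$, that is, on an interval of length
$p_j$. Hence the integral in \eqref{two} equals $\sum_j p_j\,j^a$.
The right inequality now follows by summing
$$
p_j^\tau=\big(p_j\,j^a\big)^\tau\big(j^{-a\tau/(1-\tau)}\big)^{1-\tau}
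\le p_j\,j^a+j^{-a\tau/(1-\tau)}
$$
over $j$. \hfill$\Box$
\medskip

The two general criteria, from \cite[Chapter~6]{NW08} and
\cite[Theorem~2]{LPW}, correspond to two choices of $a$.

\begin{thm}\label{gen}
\
\begin{itemize}
\item[(a)] $S$ is polynomially tractable iff $Z_d(\tau)=O(d^{\,q})$ for
some $\tau\in(0,1)$ and $q\ge0$. It is strongly polynomially tractable
iff this holds with $q=0$, and then $p^{\rm str}$ is the infimum of
$2\tau/(1-\tau)$ over all $\tau\in(0,1)$ with $Z_d(\tau)=O(1)$.
\item[(b)] $S$ is quasi-polynomially tractable iff
$Z_d(1-\delta/L)=O(1)$ for some $\delta\in(0,1)$.
\end{itemize}
\end{thm}

{\bf Proof.} (a) If $Z_d(\tau)\le Cd^{\,q}$, then \eqref{two} gives
$$
n(\eps,d)\le(Cd^{\,q})^{1/(1-\tau)}\eps^{-2\tau/(1-\tau)}.
$$
Conversely, let $n(\eps,d)\le Cd^{\,q}\eps^{-p}$. For any $\tau\in(0,1)$
with $2\tau/(1-\tau)>p$, choose $a$ with $(1-\tau)/\tau<a<2/p$. Then
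$u^{-ap/2}$ is integrable on $(0,1)$, and \eqref{two} gives
$Z_d(\tau)=O(d^{\,aq})$. These two implications prove all of (a).

(b) Since $L\le1+\ln d\le2L$, quasi-polynomial tractability means that
\begin{equation}\label{q}
n(\eps,d)\le(e/\eps)^{tL}\qquad\mbox{for all $\eps$ and $d$, with some
$t\ge1$}.
\end{equation}
If $Z_d(1-\delta/L)\le M$, then \eqref{two} gives
$n(\eps,d)\le(M\eps^{-2})^{L/\delta}$, which implies \eqref{q}.
Conversely, assume \eqref{q} and take $a=1/(tL)$ and $\tau=1-a/3$. Then
$a\tau/(1-\tau)=3\tau\ge2$, and \eqref{two} gives
$$
Z_d\Big(1-\frac1{3tL}\Big)\le\int_0^1\frac{e}{\sqrt u}\,{\rm d}u+\zeta(2)
=2e+\zeta(2).
$$
So $\delta=1/(3t)$ works. \hfill$\Box$

\section{Tensor Product Problems}\label{s4}

From now on the covariance operator is a tensor product of $d$ factors.
The $k$th factor has eigenvalues $\lam(k,1)\ge\lam(k,2)\ge\cdots\ge0$ and
trace $\Lam(k)\in(0,\infty)$. The $\lam_{d,j}$ are then the products
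$\prod_{k=1}^d\lam(k,j_k)$ in non-increasing order. Define
$$
p(k,j)=\frac{\lam(k,j)}{\Lam(k)},\qquad
z_k(\tau)=\sum_{j\ge1}p(k,j)^\tau,\qquad
b_k(\tau)=\sum_{j\ge2}\Big(\frac{\lam(k,j)}{\lam(k,1)}\Big)^\tau,
$$
and
$$
U_d(\tau)=\sum_{k=1}^d\ln\big(1+b_k(\tau)\big).
$$
Each $b_k$ is non-increasing in $\tau$. Moreover,
$$
Z_d(\tau)=\prod_{k=1}^dz_k(\tau)
\qquad\mbox{and}\qquad
z_k(\tau)=\frac{1+b_k(\tau)}{(1+b_k(1))^\tau}.
$$
For $\tau\in(0,1)$ we have $0\le b_k(1)\le b_k(\tau)$, and therefore
\begin{equation}\label{U}
(1-\tau)\,U_d(\tau)\le\ln Z_d(\tau)\le U_d(\tau)\le\sum_{k=1}^db_k(\tau).
\end{equation}
Two of the statements below refer to the condition
\begin{equation}\label{B}
\sup_{k\in\N}b_k(\tau)<\infty\qquad\mbox{for some }\tau\in(0,1).
\end{equation}

\subsection{Polynomial Tractability}

\begin{thm}[{\cite[Theorem 6]{LPW}}]\label{pt}
Let $S$ be a tensor product problem.
\begin{itemize}
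\item[(a)] $S$ is strongly polynomially tractable iff
$\sum_{k=1}^\infty b_k(\tau)<\infty$ for some $\tau\in(0,1)$. In this
case $p^{\rm str}$ is the infimum of $2\tau/(1-\tau)$ over all such $\tau$.
\item[(b)] $S$ is polynomially tractable iff $U_d(\tau)=O(\ln_+d)$ for
some $\tau\in(0,1)$.
\item[(c)] If $\sum_{k=1}^db_k(\tau)=O(\ln_+d)$ for some $\tau\in(0,1)$,
then $S$ is polynomially tractable. Under \eqref{B} the converse holds.
\end{itemize}
\end{thm}

{\bf Proof.} By \eqref{U}, we may replace $\ln Z_d(\tau)$ by $U_d(\tau)$
in Theorem~\ref{gen}(a). This gives (b). It also gives (a), because the
series $\sum_k\ln(1+b_k(\tau))$ and $\sum_kb_k(\tau)$ converge together.

The first part of (c) follows from (b) and \eqref{U}. For the converse,
take the larger of the values of $\tau$ in (b) and \eqref{B}; it satisfies
both conditions. With $B=\sup_kb_k(\tau)$ we have
$b_k(\tau)\le(1+B)\ln(1+b_k(\tau))$, and we sum over $k\le d$.
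\hfill$\Box$

\subsection{Quasi-Polynomial Tractability}

Let
$$
E_k=\sum_{j\ge1}p(k,j)\ln\frac1{p(k,j)}
$$
be the entropy of the $k$th factor. Parts (a)--(c) of the next theorem
are \cite[Theorem~7]{LPW}. Part (d) says that the necessary condition
found there is also sufficient under \eqref{B}. It is a convenient
substitute for the criterion of \cite{Kh16}.

\begin{thm}\label{qpt}
Let $S$ be a tensor product problem.
\begin{itemize}
\item[(a)] $S$ is quasi-polynomially tractable iff
$\prod_{k=1}^dz_k(1-\delta/L)=O(1)$ for some $\delta\in(0,1)$.
\item[(b)] If $U_d(1-\delta/L)=O(1)$ or
$\sum_{k=1}^db_k(1-\delta/L)=O(1)$ for some $\delta\in(0,1)$, then $S$ is
quasi-polynomially tractable.
\item[(c)] If $S$ is quasi-polynomially tractable, then
$\sum_{k=1}^dE_k=O(\ln_+d)$.
\item[(d)] Under \eqref{B} the converse of {\rm(c)} holds.
\end{itemize}
\end{thm}

{\bf Proof.} Part (a) restates Theorem~\ref{gen}(b), and (b) follows from
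it by \eqref{U}. For (c) and (d) we show that, for all $\delta\in(0,1)$,
\begin{equation}\label{ent}
\frac{\delta}{L}\,E_k\ \le\ \ln z_k\Big(1-\frac\delta L\Big)\ \le\
\frac{2\delta}{L}\,E_k+\frac ed\,z_k(1-\delta).
\end{equation}
The left inequality is Jensen's inequality for the logarithm, applied to
the numbers $p(k,j)^{-\delta/L}$ with weights $p(k,j)$. For the right one
we use
\begin{equation}\label{y}
y^{1/L}\le1+\frac{2\ln y}{L}+\frac{e\,y}{d}\qquad\mbox{for all }y\ge1.
\end{equation}
Indeed, for $y\le d$ this follows from $e^x\le1+2x$ on $[0,1]$, and for
$y>d$ we have $y^{1/L}=d^{1/L}(y/d)^{1/L}\le e\,y/d$. Put
$y=p(k,j)^{-\delta}$ in \eqref{y}, multiply by $p(k,j)$, sum over $j$, and
use $\ln(1+x)\le x$. This proves \eqref{ent}.

Now sum \eqref{ent} over $k\le d$ and apply (a). The left inequality gives
(c). The right one gives (d) with $\delta=1-\tau$ and $\tau$ from
\eqref{B}, since $z_k(\tau)\le1+b_k(\tau)$ is bounded in $k$.
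\hfill$\Box$
\medskip

In \cite{LPW} the conditions in (b) are written with an arbitrary
$\delta>0$ and with $\ln d$ in place of $L$, which is meaningful for
$d\ge2$. Those conditions imply the ones above, because $b_k$ is
non-increasing and $\ln_+1=\ln_+2$.

\subsection{Weak Tractability}

\begin{thm}[{\cite[Theorem 8]{LPW}}]\label{wt}
A tensor product problem is weakly tractable if
$d^{-1}\sum_{k=1}^db_k(\tau)\to0$ as $d\to\infty$ for some $\tau\in(0,1)$.
\end{thm}

{\bf Proof.} By \eqref{two} and \eqref{U},
$$
(1-\tau)\ln n(\eps,d)\le\sum_{k=1}^db_k(\tau)+2\tau\ln\eps^{-1},
$$
and the right-hand side is $o(d+\eps^{-1})$. \hfill$\Box$

\section{Multivariate Approximation and Korobov Kernels}\label{s5}

Let ${\rm APP}_d$ be the embedding of $C([0,1]^d)$ into $L_2([0,1]^d)$,
and let $\mu_d$ have the covariance kernel
$$
\prod_{k=1}^d\Big(1+2g_k\sum_{j=1}^\infty j^{-2r_k}
\cos\big(2\pi j(x_k-y_k)\big)\Big),
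$$
where $1\ge g_1\ge g_2\ge\cdots>0$ and $\frac12<r_1\le r_2\le\cdots$.
Each factor is diagonal in the trigonometric basis, with eigenvalues
$$
\lam(k,1)=1,\qquad\lam(k,2j)=\lam(k,2j+1)=g_k\,j^{-2r_k},\quad j\in\N.
$$
Thus $b_k(\tau)=2g_k^\tau\,\zeta(2r_k\tau)$, and
\begin{equation}\label{b}
2g_k^\tau\le b_k(\tau)\le2\zeta(2r_1\tau)\,g_k^\tau
\qquad\mbox{for }\ \tau>\frac1{2r_1}.
\end{equation}
In particular, \eqref{B} holds.

\begin{thm}[{\cite[Theorem 9]{LPW}, \cite{Xu}}]\label{kor}
Let $\rho_g=\liminf_{k\to\infty}\ln(1/g_k)/\ln k$.
\begin{itemize}
\item[(a)] ${\rm APP}$ is polynomially tractable iff it is strongly
polynomially tractable iff $\rho_g>1$. In this case
$$
p^{\rm str}=\max\Big(\frac2{2r_1-1},\ \frac2{\rho_g-1}\Big).
$$
\item[(b)] ${\rm APP}$ is quasi-polynomially tractable iff
$\sum_{k=1}^dg_k\ln_+(1/g_k)=O(\ln_+d)$.
\item[(c)] ${\rm APP}$ is weakly tractable iff $g_k\to0$.
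\end{itemize}
\end{thm}

{\bf Proof.} (a) Let $\tau_*=\max(1/(2r_1),1/\rho_g)$, with $1/0=\infty$
and $1/\infty=0$. If $\tau_*<\tau<1$, then $\tau\rho_g>1$. Hence
$\sum_kg_k^\tau<\infty$, and $\sum_kb_k(\tau)<\infty$ by \eqref{b}.

Conversely, suppose that $U_d(\tau)=O(\ln_+d)$ for some $\tau\in(0,1)$.
Then $b_1(\tau)$ is finite, so $\tau>1/(2r_1)$. By \eqref{b} and the
monotonicity of the weights,
$$
d\,g_d^\tau\le d\ln(1+2g_d^\tau)\le U_d(\tau)=O(\ln_+d).
$$
Hence $\rho_g\ge1/\tau$, and so $\tau\ge\tau_*$.

By Theorem~\ref{pt}, both types of tractability are thus equivalent to
$\tau_*<1$, that is, to $\rho_g>1$. The exponent is
$2\tau_*/(1-\tau_*)$, which is the stated maximum.
\medskip

(b) By Theorem~\ref{qpt}(c) and (d), it is enough to show that the ratio of
$E_k$ to $g_k\ln_+(1/g_k)$ lies between two positive constants. Let
$f(x)=x(1+\ln(1/x))$ on $(0,1]$. This function is increasing and satisfies
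$f(xy)\le f(x)f(y)$. Since $\lam(k,1)=1$, we have
$$
E_k=\ln\Lam(k)+\frac1{\Lam(k)}\sum_{j\ge2}\lam(k,j)\ln\frac1{\lam(k,j)},
\qquad \Lam(k)-1=\sum_{j\ge2}\lam(k,j).
$$
Using $(\Lam-1)/\Lam\le\ln\Lam\le\Lam-1$ for $\Lam=\Lam(k)\ge1$, we obtain
$$
\frac{2f(g_k)}{\Lam(k)}\ \le\ E_k\ \le\ \sum_{j\ge2}f(\lam(k,j))
\ \le\ 2f(g_k)\sum_{j\ge1}f(j^{-2r_1}).
$$
The last series converges because $2r_1>1$, and
$\Lam(k)\le1+2\zeta(2r_1)$. Finally,
$g\ln_+(1/g)\le f(g)\le2g\ln_+(1/g)$ for $g\in(0,1]$.
\medskip

(c) If $g_k\to0$, then $b_k(\tau)\to0$ for $\tau\in(1/(2r_1),1)$ by
\eqref{b}, and Theorem~\ref{wt} applies. Otherwise $g_k\ge g>0$ for all
$k$. By \eqref{n} we have $n(\eps,d)\,p_{d,1}\ge1-\eps^2$, and so
$$
n(\eps,d)\ge(1-\eps^2)\prod_{k=1}^d\Lam(k)\ge(1-\eps^2)(1+2g)^d.
$$
This rules out weak tractability. \hfill$\Box$
\medskip

The proof of (b) uses only $0<g_k\le1$ and a lower bound
$\inf_kr_k>\frac12$, which can take the place of $r_1$. It therefore also
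proves Khartov's version for non-monotone parameters
\cite[Theorem~3]{Kh16}.

\section{Comparison with Earlier Proofs}\label{s6}

The earlier proofs have two laborious steps, and both are replaced here.

The first is the passage from a bound on the complexity to a bound on
the power sums. For polynomial tractability, \cite{LPW} quotes this step
from \cite{NW08}. For quasi-polynomial tractability, it inverts the bound
to estimate tails, regularizes the small eigenvalues, and sums over blocks
of indices whose sizes depend on $d$. Khartov \cite{Kh16} quotes the
resulting criterion. Here both cases follow from the right inequality
in \eqref{two}.

The probabilistic reading of the normalized eigenvalues is not new, see
for instance \cite{LT,Kh15}. Neither is the comparison of
$\sum_jp_jj^a$ with a power sum, which Ar{\i}kan \cite{Ar} made for finite
distributions. The simplification comes from identifying this moment with
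an integral of the complexity, so that a tractability bound can be
substituted into it directly.

The second step is the sufficiency of the quasi-polynomial condition for
Korobov kernels. In \cite{LPW} the product is split in two, and the
eigenvalues with $j\ge4$ are estimated separately. That estimate is where
the growth of $r_k$ is needed. In \cite{Kh16} a criterion with two
conditions is derived first. Its second condition, on a truncated sum, is
then verified by locating a threshold index and comparing a tail with an
integral.

The two cases in \eqref{y} follow the idea, used in both papers, of
separating the eigenvalues at a power of $d$. The difference is that the
small eigenvalues are bounded term by term, by $e\,p(k,j)^{1-\delta}/d$.
Their total contribution is then an average of $d$ bounded numbers, and no
tail has to be estimated. Khartov's general criterion does not assume
\eqref{B} and is in that respect broader than Theorem~\ref{qpt}(d), but
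this generality is not needed for the theorems of \cite{LPW}.

The remaining steps, namely \eqref{U}, the use of Jensen's inequality, and
parts (a) and (c) of Theorem~\ref{kor}, are condensed forms of arguments
in~\cite{LPW}. The order of $E_k$ for Korobov kernels is essentially
computed in~\cite{Kh16}. Xu's result is cited as it is reported
in~\cite{Kh16}; the comparison above is with the proofs in \cite{LPW}
and~\cite{Kh16}.

\begin{thebibliography}{9}

\bibitem{Ar} E. Ar{\i}kan, An inequality on guessing and its application
to sequential decoding, \emph{IEEE Trans. Inform. Theory} 42 (1996),
99--105.

\bibitem{CWZ} J. Chen, H. Wang and J. Zhang, Average case $(s,t)$-weak
tractability of non-homogenous tensor product problems, arXiv:1802.01829.

\bibitem{Kh15} A. A. Khartov, Asymptotic analysis of average case
approximation complexity of Hilbert space valued random elements,
arXiv:1410.4320.

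\bibitem{Kh16} A. A. Khartov, Simplified criterion of quasi-polynomial
tractability and its applications, arXiv:1503.02600.

\bibitem{LPW} M. A. Lifshits, A. Papageorgiou and H. Wo\'zniakowski,
Average case tractability of non-homogeneous tensor product problems,
\emph{J. Complexity} 28 (2012), 539--561; arXiv:1112.4251.

\bibitem{LT} M. A. Lifshits and E. V. Tulyakova, Curse of dimensionality
in approximation of random fields, \emph{Probab. Math. Statist.} 26
(2006), 97--112.

\bibitem{NW08} E. Novak and H. Wo\'zniakowski, \emph{Tractability of
Multivariate Problems, Volume I: Linear Information}, European
Mathematical Society, Z\"urich, 2008.

\bibitem{TWW} J. F. Traub, G. W. Wasilkowski and H. Wo\'zniakowski,
\emph{Information-Based Complexity}, Academic Press, New York, 1988.

\bibitem{Xu} G. Xu, Quasi-polynomial tractability of linear problems in
the average case setting, \emph{J. Complexity} 30 (2014), 54--68.

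\end{thebibliography}

\end{document}
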